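# Optimal estimation of control parameters from symbolic sequences: Expanding unimodal maps with unknown critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the parameters of a piecewise expanding unimodal map can be recovered from $n$ symbols of one orbit. The family may be nonlinear and may have any number of parameters, and neither the critical point nor the invariant density has to be known. Under mixing and nondegeneracy conditions, the maximum likelihood estimator has a Gaussian error of order $n^{-1/2}$ in the directions that preserve the kneading sequence. In the direction that changes it, the error is exponential and of order $n^{-1}$. We prove matching minimax lower bounds, with their constants, and give asymptotically exact confidence regions.

*Keywords:* unimodal maps, symbolic dynamics, Gray codes, kneading sequence, maximum likelihood.

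**A symbolic sequence reveals its map in two ways: through the frequencies of its words, and through the words that are allowed at all. This paper measures both kinds of information for expanding unimodal maps and shows how to use them optimally. For the skew tent map, the critical point and the height can be recovered together. When the height is known and smaller than one, the critical point can be located with an error of order $1/n$, apart from an explicit degenerate case.**

## I. Introduction

The 0-1 sequences of a unimodal map are ordered like Gray codes, and the sequence of the maximum value, called the kneading sequence, decides which of them occur [1–3]. Wu, Hu and Zhang [4] used the greatest window of an observed sequence to estimate one parameter on which the kneading sequence depends monotonically. For maps whose critical point moves, Arroyo, Alvarez and Amigó [5] proposed to invert the frequency of an order pattern. This requires the frequency to be a known, one-to-one function of the parameter, and it was carried out for the skew tent map of height one. With Li, they later treated the same map by counting symbols [6]. The accuracy of these methods was assessed numerically. A rigorous likelihood theory, with rate $n^{-1/2}$, exists for Gibbs measures on a fixed subshift of finite type [7, 8]. It does not cover general unimodal families, whose subshifts vary with the parameter and are usually not of finite type.

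Our goal is to find the best possible accuracy for smooth families of piecewise expanding unimodal maps, and an estimator that reaches it. The answer combines a Gaussian law at scale $n^{-1/2}$ with an exponential law at scale $n^{-1}$. Such a combination is familiar for independent samples from a density with a moving endpoint [9, 10]. To our knowledge, neither it nor a sharp $1/n$ bound has been established for symbolic sequences of interval maps.

Section II fixes the assumptions. Section III describes how the admissible Gray codes change with the parameter, and Sect. IV gives a limit theorem for typical orbits. These are combined in Sect. V into an expansion of the likelihood. The main results, Theorems 1 and 2, are proved in Sect. VI and applied there to the skew tent map. Section VII contains closing remarks.

## II. Scenario

Let $\Theta\subset\mathbb R^d$ be compact. We consider maps $f_\theta:[0,1]\to[0,1]$, $\theta\in\Theta$, with the following properties.

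1. $f_\theta$ is continuous and $f_\theta(0)=f_\theta(1)=0$.
2. $f_\theta$ increases on $[0,c_\theta]$ and decreases on $[c_\theta,1]$. We call $c_\theta$ the *critical point* and $v_\theta=f_\theta(c_\theta)$ the *height*.
3. The left and right inverse branches extend to functions $\phi_{\theta,0}(y)$, $\phi_{\theta,1}(y)$ of $y\in\mathbb R$. For $\theta$ in a neighborhood of $\Theta$, these are $C^3$ in $(\theta,y)$ and satisfy $0<|\phi'_{\theta,i}|\le\eta<1$.

**Definition 1 (Gray code).** A sequence $\omega\in\Sigma=\{0,1\}^{\mathbb N_0}$ is a *code* of $x$ for $f_\theta$ if $\omega_k=0$ whenever $f_\theta^k(x)<c_\theta$, and $\omega_k=1$ whenever $f^k_\theta(x)>c_\theta$.

All but countably many points have a single code. The initial condition $x$ is unknown, and uniformly distributed unless stated otherwise. Only the word $w=\omega_0\ldots\omega_{n-1}$ is observed. Its probability $p_\theta(w)$ is the length of the cylinder $[w]$, the interval of points with a code beginning with $w$.

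The true parameter $\theta_0$ is an interior point of $\Theta$, and the subscript $\theta_0$ is omitted. We assume that

- **(A)** $f$ is topologically mixing on its core $[f(v),v]$;
- **(B)** $c$ is not periodic.

Condition (A) holds whenever $\inf|f'|>\sqrt2$ [11]. Throughout, $\delta=|\theta-\theta_0|$, and $\nabla$ is the gradient in $\theta$, taken at $\theta_0$ unless indicated. Probabilities refer to $\theta_0$, and $\Rightarrow$ denotes convergence in distribution. Constants may depend on the family and on $\theta_0$.

Three classical facts will be used.

**(F1)** Each $f_\theta$ has a unique absolutely continuous invariant probability $\mu_\theta$. Its support is a finite union of intervals. Its density has bounded variation and is bounded away from zero on the support [12]. By (A), the support of $\mu$ is the core, so the density $\rho$ of $\mu$ has a left limit $\rho_*=\rho(v-)>0$.

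**(F2)** The entropy of $\mu_\theta$ equals its Lyapunov exponent. Every other ergodic invariant probability without an atom at $c_\theta$ has entropy smaller than its Lyapunov exponent [13].

**(F3)** Let $\mathcal L$ be the transfer operator of $f$, and let $\|\cdot\|$ be the variation plus the supremum norm. There is $\vartheta<1$ such that [14]

$$
\Big\|\mathcal L^k\zeta-\rho\int\zeta\Big\|\le C\vartheta^k\|\zeta\|,\qquad \sum_{|w|=k}\|\mathcal L^k(1_{[w]}\zeta)\|\le C\|\zeta\|. \tag{1}
$$

The second bound is the Lasota–Yorke inequality summed over cylinders. In particular, the points $f^k(x)$ have uniformly bounded densities.

## III. Gray codes and the kneading sequence

### A. Admissible words

Put $\phi_{\theta,w}=\phi_{\theta,w_0}\circ\cdots\circ\phi_{\theta,w_{n-1}}$, the empty word giving the identity. A backward orbit of these functions is an orbit of $f_\theta$ as long as the points to be inverted lie in $[0,v_\theta]$. Hence

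$$
p_\theta(w)=\int_{J_\theta(w)}|\phi'_{\theta,w}(y)|\,dy,\qquad J_\theta(w)=\{y\ge0:\ \phi_{\theta,w_k\ldots w_{n-1}}(y)\le v_\theta\ \text{ for }1\le k\le n\}. \tag{2}
$$

The inequalities defining the interval $J_\theta(w)$ will be called *constraints*. A word is *admissible* for $\theta$ if $p_\theta(w)>0$.

In the Gray order $\prec$, two sequences are compared at their first difference. There $0\prec1$ if an even number of 1's precedes, and $1\prec0$ otherwise. The kneading sequence $K_\theta$ is the limit of the codes of $x$ as $x\uparrow v_\theta$. Cylinders are ordered like their words, so induction on $n$ gives the usual criterion [2]:

$$
p_\theta(w)>0\iff w_k\ldots w_{n-1}\preceq\text{the first }n-k\text{ symbols of }K_\theta,\ \text{ for }1\le k<n. \tag{3}
$$

Thus, if $K_\theta\preceq K_{\theta'}$, every word admissible for $\theta$ is admissible for $\theta'$.

Let $\sigma$ be the shift. For every $\omega\in\Sigma$, admissible or not, define

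$$
\pi_\theta(\omega)=\lim_{m\to\infty}\phi_{\theta,\omega_0\ldots\omega_m}(0),\qquad \psi_\theta(\omega)=\log|\phi'_{\theta,\omega_0}(\pi_\theta(\sigma\omega))|.
$$

If $\omega$ is a code of $x$ for $f_\theta$, then $\pi_\theta(\omega)=x$. The departure from the true kneading sequence $K$ is measured by

$$
G(\theta)=\pi_\theta(K)-v_\theta,\qquad g(\theta)=\rho_*G(\theta). \tag{4}
$$

For skew tent maps, $G$ is the auxiliary series of Buczolich and Keszthelyi [15].

**Lemma 1.** (a) *The maps $\theta\mapsto\pi_\theta$ and $\theta\mapsto\psi_\theta$ are $C^2$ with values in $C(\Sigma)$. On sequences sharing their first $m$ symbols, $\pi_\theta$ and $\psi_\theta$ oscillate by at most $C\eta^m$, and $\nabla\psi_\theta$ by at most $C(m+1)\eta^m$.*

(b) *If $K_\theta=K$, then $G(\theta)=0$. If $G(\theta)>0$, then $K_\theta\prec K$.*

*Proof.* (a) The function $\pi_\theta$ is the fixed point of the contraction $\pi\mapsto\phi_{\theta,\omega_0}(\pi(\sigma\omega))$ of $C(\Sigma)$. Smoothness follows from the implicit function theorem, and the bound for $\pi_\theta$ from the contraction. Differentiating the fixed point equation shows that the oscillation $o_m$ of $\nabla\pi_\theta$ satisfies $o_m\le C\eta^m+\eta o_{m-1}$. The chain rule gives the rest.

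(b) The first claim holds because $\pi_\theta(K_\theta)=v_\theta$. For the second, suppose $K\preceq K_\theta$. Then all prefixes of $0K$ are admissible for $\theta$. The constraint $k=1$ gives $\pi_\theta(K)\le v_\theta$ in the limit. ∎

### B. Codes of points near the maximum

For a code $\omega$ of a point $x$ for $f$, let $D(\omega)=\pi_\theta(\omega)-x$. By Lemma 1, $|D|\le C\delta$. Let $\Omega(r)$ be the supremum of $|D(\omega)-D(\omega')|$ over codes of points at distance at most $r$.

When $G(\theta)=0$, the next lemma is close to the Hölder regularity of infinitesimal conjugacies proved by Baladi and Smania [16]. We need it also when the maps are not conjugate.

**Lemma 2.** *For $\theta$ near $\theta_0$ and all $r>0$,*

$$
\Omega(r)\le C_1\big(\delta r^{3/4}+|G(\theta)|\big). \tag{5}
$$

*For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $\theta\in\Theta$ and every code $\omega$ of a point $v-r\in[0,v]$,*

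$$
|\pi_\theta(\omega)-v_\theta-G(\theta)+r|\le\varepsilon\big(|G(\theta)|+r\big)+C_\varepsilon\delta^4. \tag{6}
$$

*Proof.* Write $G=G(\theta)$ and fix $N$. Suppose that $\omega,\omega'$ code points at distance at most $r$ and begin with the same word $w$ of length $N$. Let $y,y'$ be the images of these points under $f^N$, and put $e=D(\sigma^N\omega)$, $e'=D(\sigma^N\omega')$. Then

$$
D(\omega)-D(\omega')=[H(y)-H(y')]+[\phi_{\theta,w}(y'+e)-\phi_{\theta,w}(y'+e')],
$$

where $H=\phi_{\theta,w}(\cdot+e)-\phi_w$ satisfies $|H'|\le C_N\delta$.

Let $a=|\phi_w'(y')|$. We have $1/C_N\le a\le\eta^N$ and $|y-y'|\le C_Nr$. So there is $r_N\in(0,1)$ such that, for $r,\delta\le r_N$, we have $|\phi'_w|\ge a/2$ between $y$ and $y'$, and $|\phi'_{\theta,w}|\le2a$ between $y'+e$ and $y'+e'$. Therefore

$$
|D(\omega)-D(\omega')|\le C_N\delta r+2a\,\Omega(2r/a). \tag{7}
$$

Choose $N$ with $8\eta^{N/4}\le1/2$. Decrease $r_N$ so that an interval of length $r_N$ contains at most one point $z$ that is mapped to $c$ in fewer than $N$ steps. By (B), $z$ has exactly two codes, of the form $w'0K$ and $w'1K$. Since $\phi_{\theta,0}(v_\theta)=\phi_{\theta,1}(v_\theta)$, their values of $D$ differ by at most $2|G|$. Applying (7) on each side of $z$ gives

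$$
\Omega(r)\le2C_N\delta r+2|G|+\sup_{0<a\le\eta^N}4a\,\Omega(2r/a),\qquad r\le r_N.
$$

For large $C_1$, (5) holds when $r\ge r_N$. Suppose that $r\le r_N$ and that (5) holds on $[2r,\infty)$. Then the supremum is at most $\frac12C_1(\delta r^{3/4}+|G|)$. Hence (5) holds at $r$, provided $C_1\ge4C_N+4$. Induction over dyadic scales proves (5).

The left side of (6) equals $|D(\omega)-D(K)|$. Take a new $N$ with $2\eta^NC_1\le\varepsilon$. By (B), $\omega$ and $K$ share $N$ symbols when $r$ is small. So (7) and (5) give

$$
|D(\omega)-D(K)|\le\varepsilon|G|+C_\varepsilon\delta r^{3/4}
$$

for small $r$ and $\delta$. For $r$ bounded away from zero, this follows from $|D|\le C\delta$. Young's inequality turns it into (6). Finally, (6) is trivial when $\delta$ is bounded away from zero. ∎

## IV. Two statistics of a typical orbit

Functions on $\Sigma$ are regarded as functions of $x$ through its code. We write $\mu(F)=\int F\,d\mu$ and $S_nF=\sum_{k<n}F\circ\sigma^k$. Define

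$$
\Psi(\theta)=\mu(\psi_\theta-\psi),\qquad b=\nabla\Psi,\qquad \xi=\nabla\psi-b.
$$

If $F$ depends on the first $m$ symbols, (1) gives

$$
\Big\|\mathcal L^{m+q}(F\zeta)-\rho\int F\zeta\Big\|\le C\vartheta^q\|F\|_\infty\|\zeta\|. \tag{8}
$$

Approximating $\xi$ by a function of $\lfloor k/2\rfloor$ symbols, and enlarging $\vartheta<1$, we get

$$
\Big\|\mathcal L^k(\xi\zeta)-\rho\int\xi\zeta\Big\|_\infty\le C\vartheta^k\|\zeta\|. \tag{9}
$$

So the correlations of $\xi$ decay exponentially for every initial density of bounded variation, and the matrix

$$
\mathcal I=\lim_{n\to\infty}n^{-1}\mu\big(S_n\xi\,(S_n\xi)^{\mathsf T}\big)
$$

exists. It will play the role of the Fisher information. On a topological class it is essentially the pressure pseudo-metric of [17].

The likelihood will turn out to be governed by

$$
Z_n=n^{-1/2}S_n\xi,\qquad \mathcal E_n=n\rho_*\min_{1\le k\le n}\big(v-f^k(x)\big).
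$$

Their separate limit laws are of a standard kind [14, 18]. We obtain the joint law by Bernstein's block method. From now on $q=\lceil\log^2n\rceil$, so that $\eta^q$ and $\vartheta^q$ decay faster than any power of $n$.

**Lemma 3.** *For any initial density, $(Z_n,\mathcal E_n)\Rightarrow(Z,\mathcal E)$, where $Z\sim N(0,\mathcal I)$ and $\mathcal E$ is an independent exponential variable of mean one. For the uniform density, $\sup_n\mathbb E\,e^{h\cdot Z_n}<\infty$ for every $h\in\mathbb R^d$.*

*Proof.* By approximation in $L^1$, we may take the initial density $\zeta$ of bounded variation.

Suppose that $F$ depends on $m$ symbols, $|F|\le2$ and $|\mu(F)|\ge1/2$. If $k_1\ge q$, $k_{j+1}-k_j\ge m+q$ and $r\le n$, then

$$
\mathbb E\prod_{j=1}^rF\circ f^{k_j}=\mu(F)^r\big(1+O(n\vartheta^q)\big). \tag{10}
$$

Indeed, put $\zeta_1=\mathcal L^{k_1}\zeta$, $\zeta_{j+1}=\mathcal L^{k_{j+1}-k_j}(F\zeta_j)$ and $t_j=\int\zeta_j$. By (8) and induction, $\zeta_j=t_j(\rho+O(\vartheta^q))$ in norm, and $t_{j+1}=t_j(\mu(F)+O(\vartheta^q))$. The expectation in (10) is $t_{r+1}$.

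Fix $t>0$. Replace $\xi$ by a function $\tilde\xi$ of $q$ symbols with $\mu(\tilde\xi)=0$. Replace the interval $(v-t/(n\rho_*),v]$ by the union $A$ of the cylinders of $q$ symbols that meet it. The resulting errors are $O(nq\eta^q)$. The set $A$ is an interval, and $\mu(A)\sim t/n$.

Let $\ell=\lceil n^{1/4}\rceil$ and $U=n^{-1/2}S_\ell\tilde\xi$. Let $Y$ be the indicator of a visit to $A$ at one of the times $0,\ldots,\ell-1$. Since $\|U\|_\infty\to0$,

$$
\mu(e^{ih\cdot U})=1-\frac{\ell}{2n}\big(h\cdot\mathcal Ih+o(1)\big).
$$

By (B), $v$ is not periodic, so $A\cap f^{-k}A$ is empty for fixed $k\ge1$ and large $n$. Moreover, (1) gives $\mu(A\cap f^{-k}A)\le\mu(A)^2+C\vartheta^k/n$. Hence $\sum_{k=1}^\ell\mu(A\cap f^{-k}A)=o(1/n)$, and the Bonferroni inequalities give $\mu(Y)\sim t\ell/n$. Using $\|U\|_\infty\to0$ again,

$$
\mu\big(e^{ih\cdot U}(1-Y)\big)=1-\frac\ell n\Big(\tfrac12h\cdot\mathcal Ih+t+o(1)\Big).
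$$

Divide the times up to $n$ into blocks of length $\ell$, each preceded by a gap of length $2q$. Only $o(n)$ times are left out. With probability tending to one they contain no visit to $A$, and by (9) their contribution to $Z_n$ tends to zero in $L^2$. So (10) yields

$$
\mathbb E\big[e^{ih\cdot Z_n}1\{\mathcal E_n\ge t\}\big]\to e^{-h\cdot\mathcal Ih/2-t},
$$

which is the first claim.

For the second claim, use blocks without gaps. Discard the first and last blocks, whose contribution is uniformly small. Separate the odd blocks from the even ones by the Cauchy–Schwarz inequality. Then apply (10) to $F=e^{2h\cdot U}$, for which $\mu(F)=1+O(\ell/n)$. ∎

## V. The likelihood of a Gray code

Let $L_n(\theta)=p_\theta(w)/p(w)$ and $\Lambda_n(\theta)=S_n(\psi_\theta-\psi)$. Almost every orbit enters the core, so the ergodic theorem holds for almost every $x$, uniformly on compact subsets of $C(\Sigma)$. Hence $\Lambda_n/n\to\Psi$ uniformly on $\Theta$. Taylor's formula gives, near $\theta_0$,

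$$
\Lambda_n(\theta)=n\Psi(\theta)+\sqrt n\,(\theta-\theta_0)\cdot Z_n+n\delta^2R_n(\theta), \tag{11}
$$

where $\sup_\theta|R_n(\theta)|$ is bounded by a constant and tends to zero almost surely.

### A. The effect of the constraints

**Lemma 4.** (a) $\sup_\Theta L_ne^{-\Lambda_n}=O_P(1)$.

(b) *For each $\varepsilon>0$, with probability tending to one, every $\theta$ with $L_n(\theta)>0$ satisfies*

$$
g(\theta)-\varepsilon|g(\theta)|\le(1+\varepsilon)\mathcal E_n/n+C_\varepsilon\delta^4+n^{-2}.
$$

(c) *For each $M,\varepsilon>0$, with probability tending to one, every $\theta$ with $\delta\le M/\sqrt n$ and $|g(\theta)|\le M/n$ satisfies*

$$
(1-\varepsilon)\,1\{ng(\theta)\le\mathcal E_n-\varepsilon\}\le L_n(\theta)e^{-\Lambda_n(\theta)}\le(1+\varepsilon)\,1\{ng(\theta)\le\mathcal E_n+\varepsilon\}.
$$

*Proof.* Let $\omega$ be the code of $x$. For all $y\in[0,1]$,

$$
|\phi_{\theta,w_k\ldots w_{n-1}}(y)-\pi_\theta(\sigma^k\omega)|\le C_2\eta^{n-k}. \tag{12}
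$$

Both terms on the left are uniformly Lipschitz in $\theta$. The chain rule therefore gives

$$
\log|\phi'_{\theta,w}(y)|=S_n\psi_\theta+O(1),\qquad \log\frac{|\phi'_{\theta,w}(y)|}{|\phi'_w(y)|}=\Lambda_n(\theta)+O\Big(\sum_{j\ge0}\min(\delta,\eta^j)\Big). \tag{13}
$$

The last error tends to zero with $\delta$.

Put $r_k=v-f^k(x)$ and fix an integer $R$. Consider the event on which

- $1/n\le\mathcal E_n\le R$;
- $r_k>n^{-1/3}$ for $n-q<k\le n$;
- $r_k>C_2\eta^{n-k}+n^{-1/3}$ for $n-q<k\le n-R$.

By Lemma 3 and (F3), its complement has probability at most $e^{-R}+C\eta^R+o(1)$. Since $R$ is arbitrary, it suffices to argue on this event for large $n$. Let $w'$ consist of the last $R$ symbols of $w$. Then $J_\theta(w)\subset J_\theta(w')$, with equality if the constraints with $k\le n-R$ hold on all of $[0,1]$.

At $\theta_0$ they do hold, by (12). So $|J(w)|=|J(w')|$, which is bounded below because there are finitely many admissible $w'$. Now (2) and (13) give (a).

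The minimum of the $r_k$ is attained at some $k\le n-q$. If $p_\theta(w)>0$, then $\pi_\theta(\sigma^k\omega)-v_\theta\le C_2\eta^q$ for that $k$, and (6) gives (b).

Let $\theta$ be as in (c), and choose $\varepsilon'\in(0,1)$ with $\varepsilon'(M+R)<\varepsilon/2$. By (b), applied with $\varepsilon'$, we have $L_n(\theta)=0$ if $ng(\theta)>\mathcal E_n+\varepsilon$. If instead $ng(\theta)\le\mathcal E_n-\varepsilon$, then (6) gives, for $1\le k\le n$,

$$
n\rho_*\big(\pi_\theta(\sigma^k\omega)-v_\theta\big)\le ng(\theta)+\varepsilon'M-(1-\varepsilon')\mathcal E_n+O(1/n)\le-\varepsilon/3.
$$

By (12), the constraints with $k\le n-q$ then hold on $[0,1]$. Those with $n-q<k\le n-R$ hold too, because $C\delta<n^{-1/3}$. Hence $J_\theta(w)=J_\theta(w')$.

For each of the finitely many admissible $w'$, the endpoints of $J_\theta(w')$ tend to those of $J(w')$ as $\delta\to0$. By (13), the integral of $|\phi'_{\theta,w}|$ over $J_\theta(w')$ is therefore $(1+o(1))e^{\Lambda_n(\theta)}p(w)$, uniformly in $\theta$. This proves both inequalities in (c). ∎

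### B. The mean of the log-likelihood

**Definition 2.** The family is of *type T* (transversal) at $\theta_0$ if $b\ne0$. It is of *type C* (constant kneading sequence) if $K_\theta=K$ for all $\theta$ near $\theta_0$.

Put $\mathcal T=b^\perp$ for type T and $\mathcal T=\mathbb R^d$ for type C. Let $u(\theta)$ be the orthogonal projection of $\theta-\theta_0$ on $\mathcal T$. For type C, $g$ vanishes near $\theta_0$ by Lemma 1. All families of height one are of type C.

The next lemma links the frequencies of words to their admissibility.

**Lemma 5.** *For type T, $\nabla g=b$, so that $(u,g)$ are $C^2$ coordinates near $\theta_0$. For type C, $b=0$. In both cases*

$$
\Psi=g-\tfrac12\,u\cdot\mathcal Iu+o\big(|g|+|u|^2\big)\qquad(\theta\to\theta_0). \tag{14}
$$

*Proof.* Suppose that $b\ne0$ and $\nabla g=0$. Then (11) and Lemma 4(c) give $L_n(\theta_0+b/n)\to e^{|b|^2}$ in probability, contradicting $\mathbb EL_n\le1$. So $\nabla g\ne0$ for type T. In that case, define $u$ provisionally with $\mathcal T=(\nabla g)^\perp$. Since $\Psi$ is $C^2$,

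$$
\Psi=a_0g+a_1\cdot u+\tfrac12u\cdot Qu+o\big(|g|+|u|^2\big)
$$

for some number $a_0$, vector $a_1\in\mathcal T$ and symmetric operator $Q$ on $\mathcal T$.

We identify the coefficients along two kinds of sequences $\theta_n$:

1. $u=0$ and $g=1/n$, for type T only;
2. $u=h/\sqrt n$ with $h\in\mathcal T$, and $g=e^{-n}$ for type T or $g=0$ for type C.

Write $h=\sqrt n\,u(\theta_n)$, $\tau=\lim ng(\theta_n)$ and $\Delta_n=\Lambda_n(\theta_n)-n\Psi(\theta_n)$. In both cases $\theta_n-\theta_0=h/\sqrt n+O(1/n)$. By (11), $\Delta_n-h\cdot Z_n$ is bounded and tends to zero in probability. Lemmas 3 and 4(c) give

$$
L_n(\theta_n)e^{-n\Psi(\theta_n)}\Rightarrow e^{h\cdot Z}1\{\mathcal E>\tau\}. \tag{15}
$$

Also $K_{\theta_n}\preceq K$, by Lemma 1(b) or by the definition of type C. Every word admissible for $\theta_n$ is thus admissible for $\theta_0$, and $\mathbb EL_n(\theta_n)=1$.

We claim that the left side of (15) is uniformly integrable. For all but countably many $y\in J_{\theta_n}(w)$, the code $\omega'$ of $y$ for $f_{\theta_n}$ is such that every prefix of $w\omega'$ is admissible for $\theta_n$. These prefixes are then admissible for $\theta_0$, so $\omega'$ is a code for $f$ of a point of $J=J(w)$. As $y=\pi_{\theta_n}(\omega')$, it follows that $|J_{\theta_n}(w)|\le|J|+\Omega(|J|)$. By (2), (5) and (13),

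$$
L_n(\theta_n)e^{-n\Psi(\theta_n)}\le Ce^{\Delta_n}|J|^{-1/4}+Ce^{\Delta_n}g(\theta_n)|J|^{-1}. \tag{16}
$$

By (1) and (2),

$$
\mathbb E|J|^{-1}\le\sum_{|w|=n}\|\mathcal L^n1_{[w]}\|_\infty\le C,
$$

and $\mathbb Ee^{4\Delta_n}\le C$ by Lemma 3. The first term of (16) is therefore bounded in $L^2$, by the Cauchy–Schwarz inequality. The second tends to zero in $L^1$, because $e^{\Delta_n}g(\theta_n)$ is at most $C/n$ in case 1 and at most $e^{C\sqrt n-n}$ in case 2. This proves the claim.

Taking expectations in (15) now gives $n\Psi(\theta_n)\to\tau-\frac12h\cdot\mathcal Ih$. Case 1 yields $a_0=1$. Case 2 yields $a_1=0$ and $h\cdot Qh=h\cdot\mathcal Ih$ for all $h\in\mathcal T$. Hence $b=\nabla g$, and the provisional $\mathcal T$ is the one defined above. ∎

For type T, the hypersurface $\{g=0\}$ contains all nearby parameters with kneading sequence $K$. Thus $u$ measures displacement along that hypersurface, and $g$ measures displacement across it.

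## VI. Estimation of the control parameters

Assume from now on that the family is of type T or type C, and that

- **(P)** the restriction $\mathcal I_{\mathcal T}$ of the quadratic form $\mathcal I$ to $\mathcal T$ is positive definite.

This condition is empty for one-parameter families of type T. Let $\theta_n(h,\tau)$ be the parameter near $\theta_0$ with $u=h/\sqrt n$ and $g=\tau/n$. For type C, take $\tau=0$ and disregard all statements about estimating $g$. By (11) and (14), uniformly for bounded $(h,\tau)$,

$$
\Lambda_n(\theta_n(h,\tau))=\tau+h\cdot Z_n-\tfrac12h\cdot\mathcal Ih+o_P(1). \tag{17}
$$

### A. Lower bounds for every estimator

**Theorem 1.** *Jointly for any finite set of pairs $(h,\tau)$,*

$$
L_n(\theta_n(h,\tau))\Rightarrow\exp\big(h\cdot Z-\tfrac12h\cdot\mathcal Ih\big)\;e^\tau\,1\{\mathcal E>\tau\}. \tag{18}
$$

*Let $\Theta_{n,M}=\{\theta_n(h,\tau):|h|\le M,\ 0\le\tau\le M\}$. For any functions $\tilde u_n,\tilde g_n$ of the $n$ observed symbols,*

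$$
\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{\theta\in\Theta_{n,M}}n\,\mathbb E_\theta|\tilde u_n-u(\theta)|^2\ge\operatorname{tr}\mathcal I_{\mathcal T}^{-1},
$$

$$
\lim_{M\to\infty}\liminf_{n\to\infty}\sup_{\theta\in\Theta_{n,M}}n^2\,\mathbb E_\theta\big(\tilde g_n-g(\theta)\big)^2\ge1.
$$

*Proof.* The limit (18) follows from (17) and Lemmas 3 and 4(c). For $\tau\ge0$, its right side has mean one. It is the likelihood ratio of the experiment in which one observes a variable with law $N(h,\mathcal I_{\mathcal T}^{-1})$ and, independently, $\tau+\mathcal E$. So the laws under $\theta_n(h,\tau)$, $\tau\ge0$, are contiguous to the law under $\theta_0$, and the local experiments converge to this one.

By the Hájek–Le Cam theorem [19], the asymptotic local minimax risk is at least the minimax risk of the limit experiment. For the Gaussian shift, this risk is $\operatorname{tr}\mathcal I_{\mathcal T}^{-1}$. For the exponential shift, give $\tau$ the uniform prior on $[0,T]$. Given $\tau+\mathcal E=y\le T$, the variable $y-\tau$ is exponential conditioned on $[0,y]$. The Bayes risk therefore tends to $1$ as $T\to\infty$. ∎

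### B. An estimator that attains the bounds

Choose $\hat\theta_n\in\Theta$ with

$$
p_{\hat\theta_n}(w)\ge(1-1/n)\sup_{\theta\in\Theta}p_\theta(w).
$$

This maximum likelihood estimator selects the parameter for which the cylinder of the observed word is longest. Its definition involves no invariant measure. For consistency on all of $\Theta$ we need the parameter to be identifiable:

- **(I)** for $\theta\ne\theta_0$, the code has different laws under $\mu_\theta$ and $\mu$.

**Theorem 2.** *Assume also (I). For any density of the initial condition, $\hat\theta_n\to\theta_0$ in probability, and*

$$
\big(\sqrt n\,u(\hat\theta_n),\ n\,g(\hat\theta_n)\big)\Rightarrow\big(N(0,\mathcal I_{\mathcal T}^{-1}),\ \mathcal E\big), \tag{19}
$$

*with independent components. Moreover,*

$$
2\log L_n(\hat\theta_n)\Rightarrow\begin{cases}\chi^2_{d+1}&\text{for type T},\\ \chi^2_d&\text{for type C}.\end{cases} \tag{20}
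$$

*Proof.* Statements that hold in probability for the uniform density hold for every density. In view of Lemma 3, it suffices to treat the uniform one.

*Consistency.* By compactness, it is enough to show that every $\theta_1\ne\theta_0$ has a neighborhood on which $\sup L_n\to0$ in probability.

If $\Psi(\theta_1)<0$, this follows from Lemma 4(a). Suppose next that $\pi_{\theta_1}>v_{\theta_1}$ on a set of positive $\mu$-measure. Then there are $\varepsilon>0$ and a neighborhood of $\theta_1$ such that, almost surely, some $k\ge1$ has $\pi_\theta(\sigma^k\omega)>v_\theta+\varepsilon$ throughout the neighborhood. By (12), $L_n$ vanishes there for large $n$.

It remains to exclude the case in which $\Psi(\theta_1)\ge0$ and $\pi_{\theta_1}\le v_{\theta_1}$ $\mu$-almost everywhere. In that case the points $\pi_{\theta_1}(\sigma^k\omega)$ form an orbit of $f_{\theta_1}$ in $[0,v_{\theta_1}]$. So $\pi_{\theta_1}$ carries $\mu$ to a mixing invariant measure $\nu$ of $f_{\theta_1}$. A mixing measure can have an atom only at a fixed point, so $\nu$ has none at $c_{\theta_1}$.

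The code therefore has the same law under $\nu$ and $\mu$, and the two measures have the same entropy, $-\mu(\psi)$. The Lyapunov exponent of $\nu$ is $-\mu(\psi_{\theta_1})\le-\mu(\psi)$. By (F2), $\nu=\mu_{\theta_1}$, contradicting (I).

*Rates.* Evaluate $u$, $g$ and $\delta$ at $\hat\theta_n$, and put $s^2=|g|+|u|^2$. With probability tending to one, $\delta\le Cs$. Lemma 4(a) gives $\Lambda_n(\hat\theta_n)\ge-O_P(1)$, and Lemma 4(b) gives $g^+\le O_P(1/n)+C\delta^4$. Insert $g=2g^+-|g|$ in (14), and use (11) and (P). For some $\kappa>0$ this yields

$$
\kappa s^2\le O_P(1/n)+s\,O_P(n^{-1/2})+o_P(s^2).
$$

Hence $s=O_P(n^{-1/2})$. So $\hat h=\sqrt n\,u$ and $\hat\tau=ng$ are bounded in probability.

*Limit laws.* Let $h_n^*$ be $\mathcal I_{\mathcal T}^{-1}$ applied to the projection of $Z_n$ on $\mathcal T$. For type T, Lemma 4(c) gives $\hat\tau\le\mathcal E_n+o_P(1)$. Compare $\hat\theta_n$ with $\theta_n(h_n^*,\mathcal E_n-\varepsilon)$, using Lemma 4(c) and (17). Since $\varepsilon$ is arbitrary,

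$$
\hat\tau-\tfrac12(\hat h-h_n^*)\cdot\mathcal I(\hat h-h_n^*)\ge\mathcal E_n-o_P(1).
$$

Thus $\hat h=h_n^*+o_P(1)$ and $\hat\tau=\mathcal E_n+o_P(1)$, and

$$
2\log L_n(\hat\theta_n)=h_n^*\cdot\mathcal Ih_n^*+2\mathcal E_n+o_P(1).
$$

Lemma 3 gives (19). It also gives (20), because $\dim\mathcal T=d-1$ and $2\mathcal E\sim\chi^2_2$. For type C, compare with $\theta_n(h_n^*,0)$; the terms $\hat\tau$ and $\mathcal E_n$ are then absent. ∎

By (20), the parameters for which $2\log(p_{\hat\theta_n}(w)/p_\theta(w))$ lies below a chi-square quantile form a confidence region with asymptotically exact coverage.

The bias in (19) can be removed from the data alone. By Lemma 1 and the ergodic theorem, the value $\hat b$ of $n^{-1}\nabla_\theta\log|\phi'_{\theta,w}(0)|$ at $\hat\theta_n$ tends to $b$ in probability. For type T, the estimator

$$
\hat\theta_n-\frac{\hat b}{n|\hat b|^2}
$$

therefore satisfies (19) with $\mathcal E-1$ in place of $\mathcal E$. By (18) and Le Cam's third lemma [19], its scaled errors have the same limit under each $\theta_n(h,\tau)$ with $\tau\ge0$. The second moments of this limit are $\operatorname{tr}\mathcal I_{\mathcal T}^{-1}$ and $1$. In this sense both constants of Theorem 1 are attained.

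Conditions (I) and (P) can often be checked at a single point. Let $z_\theta$ be the fixed point of $f_\theta$ in $(c_\theta,v_\theta)$, and put $t_\theta=|f_\theta'(z_\theta)|$.

**Lemma 6.** *If the code has the same law under $\mu_\theta$ and $\mu$, then $t_\theta=t$. If $h\in\mathcal T$ and $h\cdot\mathcal Ih=0$, then $h\cdot\nabla t=0$.*

*Proof.* The cylinder $[1^k]$ extends on each side of $z_\theta$ over a length comparable to $t_\theta^{-k}$. By (F1), if its $\mu_\theta$-measure is positive for all $k$, that measure is also comparable to $t_\theta^{-k}$. Positivity holds for $\mu$, since $z$ is inside the core. This proves the first claim.

For the second we use Gordin's decomposition [20]. By (9), the function $\chi=\rho^{-1}\sum_{k\ge1}\mathcal L^k(\rho\,h\cdot\xi)$ is bounded on the core. The function $m=h\cdot\xi+\chi-\chi\circ f$ satisfies $\mathcal L(\rho m)=0$. So the $m\circ f^k$ are orthogonal in $L^2(\mu)$, and $h\cdot\mathcal Ih=\mu(m^2)$. If this vanishes, the sums $S_k(h\cdot\xi)$ are uniformly bounded $\mu$-almost everywhere. On $[1^k]$ they equal $-k\,h\cdot\nabla\log t+O(1)$, because $h\cdot b=0$. ∎

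In particular, (I) and (P) hold for every one-parameter family of type T or C, linear or not, with $dt_\theta/d\theta\ne0$ on the interval $\Theta$.

### C. The skew tent map

Consider the maps with critical point $\alpha$ and height $\beta$,

$$
f_{\alpha,\beta}(x)=\begin{cases}\beta x/\alpha,&0\le x\le\alpha,\\ \beta(1-x)/(1-\alpha),&\alpha\le x\le1,\end{cases}\qquad \max(\alpha,1-\alpha)<\beta\le1.
$$

The parameters with a given kneading sequence form the graph of a continuous function of $\alpha$ [21]. Condition (B) fails only on countably many of these curves. Let $B$ be the function whose graph passes through the true parameter.

Let $N_0$ be the number of 0's in $w$. Let $\gamma=\mu[0]\in(0,1)$ be their frequency, and let $V=\lim n^{-1}\operatorname{Var}_\mu N_0$.

**Corollary.** *Suppose that the true map $f_{\alpha,\beta}$ satisfies (A) and (B).*

1. *If both parameters are unknown and $\beta<1$, then $V>0$ and, with independent limits,*
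$$
\sqrt n\,(\hat\alpha-\alpha)\Rightarrow N\Big(0,\frac{\alpha^2(1-\alpha)^2}{V}\Big),\qquad n\big(B(\hat\alpha)-\hat\beta\big)\Rightarrow\beta\,\mathcal E.
$$
2. *If $\beta<1$ is known and $\gamma\ne\alpha$, then*
$$
n(\hat\alpha-\alpha)\Rightarrow\frac{\alpha(1-\alpha)}{\gamma-\alpha}\,\mathcal E.
$$
3. *If $\alpha$ is known and $\beta<1$, then $n(\beta-\hat\beta)\Rightarrow\beta\,\mathcal E$.*
4. *If $\beta=1$ is known, then $\sqrt n\,(\hat\alpha-\alpha)\Rightarrow N(0,\alpha(1-\alpha))$.*

*After the exponential limits are centered, all these laws are optimal in the sense of Theorem 1.*

*Proof.* The function $\psi_\theta$ equals $\log(\alpha/\beta)$ if $\omega_0=0$, and $\log((1-\alpha)/\beta)$ if $\omega_0=1$. Hence

$$
b=\Big(\frac{\gamma-\alpha}{\alpha(1-\alpha)},\ -\frac1\beta\Big),\qquad \mathcal I=\operatorname{diag}\Big(\frac{V}{\alpha^2(1-\alpha)^2},\ 0\Big).
$$

Cases 1–3 are thus of type T, and case 4 is of type C. Since $t_\theta=\beta/(1-\alpha)$, Lemma 6 gives (I) and (P) in cases 2–4.

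In case 1, two parameters with the same law of the code have the same $t$, the same $\gamma$, and the same entropy $\gamma\log(\beta/\alpha)+(1-\gamma)\log t$. Both slopes then agree, which proves (I). Likewise, a vector orthogonal to $b$ and to $\nabla t$ is orthogonal to the gradients of both slopes, and so is zero. This proves (P), and hence $V>0$.

Now apply Theorem 2 with $\nabla g=b$. In case 1, the curve $\{g=0\}$ is locally the graph of $B$, and $\partial_\beta g=-1/\beta$ at the true parameter. In case 4, the symbols are independent and $V=\alpha(1-\alpha)$. ∎

The condition $\gamma\ne\alpha$ holds, for instance, when $\alpha\ge1/2$ and $f^3(c)>c$. Then the word $11$ occurs in the core and $00$ does not, so $\gamma<1/2$. The identity $\nabla g=b$ also gives $B'(\alpha)=\beta(\gamma-\alpha)/(\alpha(1-\alpha))$, in agreement with the slope formula of [15].

For these maps the estimation can be reduced to two steps.

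1. Count the zeros $N_0$. Extend each suffix $w_k\ldots w_{n-1}$, $k\ge1$, by $000\ldots$ if it contains an even number of 1's, and by $100\ldots$ otherwise. Let $\hat K$ be the greatest of these sequences in the Gray order.
2. Maximize $\alpha^{N_0}(1-\alpha)^{n-N_0}\beta^{-n}$, up to a factor $1-1/n$, over the $\theta\in\Theta$ with $K_\theta\succeq\hat K$.

Each extension in step 1 is the smallest possible one, so the condition in step 2 is (3). The procedure thus maximizes $e^{\Lambda_n}1\{L_n>0\}$. This function also satisfies Lemma 4 and vanishes where $L_n$ does. The proof of Theorem 2 therefore applies to it unchanged.

The family treated in [5, 6] is case 4, where the maximum likelihood estimator is the symbol count of [6]. The loss caused by using the order pattern $[0,1,2,3]$ can be computed. This pattern is realized on $A=(0,a)$, where $a=\alpha^2z$ and $z=1/(2-\alpha)$ [5]. We have

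$$
\mathcal L1_A=\alpha1_{(0,\alpha z)},\qquad \mathcal L^21_A=\alpha^21_{(0,z)},\qquad \mathcal L(1_{(0,z)}-z)=(\alpha-1)(1_{(0,z)}-z).
$$

Summing the covariances, and inverting $a$ as a function of $\alpha$, gives the asymptotic variance

$$
\frac{a(1+2\alpha)-a^2(1+2z)}{(da/d\alpha)^2},
$$

even when the order patterns are read without error. At $\alpha=1/2$ it equals $87/196$, against the optimal $1/4$. As $\alpha\to0$ it tends to $1/2$, while the optimal variance tends to zero.

## VII. Conclusions

For piecewise expanding unimodal maps, the information that a Gray code carries about the parameters reduces asymptotically to a Birkhoff sum and the closest approach of the orbit to the maximum. The first gives an error of order $n^{-1/2}$ along the parameters with constant kneading sequence. The second gives an error of order $n^{-1}$ across them. Maximum likelihood, with a bias correction, attains both bounds. It extends the estimation of [5] to nonlinear families with several parameters, and it needs no formula for the frequencies of patterns. The lower bounds hold in exact arithmetic, so extra numerical precision cannot overcome them.

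The results do not cover periodic critical points, nonmixing maps, or tangencies at which $b=0$ although the kneading sequence varies. They also leave out maps with a smooth critical point, such as the logistic map, whose inverse branches are not contractions.

## References

1. N. Metropolis, M. L. Stein and P. R. Stein, J. Combin. Theory A **15**, 25 (1973).
2. J. Milnor and W. Thurston, "On iterated maps of the interval," Lecture Notes in Math. **1342**, 465 (1988).
3. G. Alvarez, M. Romera, G. Pastor and F. Montoya, Electron. Lett. **34**, 1304 (1998).
4. X. Wu, H. Hu and B. Zhang, Chaos Solitons Fractals **22**, 359 (2004).
5. D. Arroyo, G. Alvarez and J. M. Amigó, "Estimation of the control parameter from symbolic sequences: Unimodal maps with variable critical point," arXiv:0812.2331.
6. D. Arroyo, G. Alvarez, J. M. Amigó and S. Li, "Cryptanalysis of a family of self-synchronizing chaotic stream ciphers," arXiv:0903.2928.
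7. C. Ji, Probab. Theory Relat. Fields **82**, 155 (1989).
8. M. Denker, M. Keßeböhmer, A. O. Lopes and S. R. C. Lopes, "Parametrized families of Gibbs measures and their statistical inference," arXiv:2408.01104.
9. I. A. Ibragimov and R. Z. Has'minskii, *Statistical Estimation: Asymptotic Theory* (Springer, 1981).
10. R. L. Smith, Biometrika **72**, 67 (1985).
11. R. Bowen, Israel J. Math. **28**, 161 (1977).
12. A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973); T.-Y. Li and J. A. Yorke, *ibid.* **235**, 183 (1978); Z. S. Kowalski, Bull. Acad. Polon. Sci. Sér. Sci. Math. **27**, 53 (1979).
13. F. Ledrappier, Ergodic Theory Dynam. Systems **1**, 77 (1981); F. Hofbauer, Lecture Notes in Math. **1486**, 227 (1991).
14. F. Hofbauer and G. Keller, Math. Z. **180**, 119 (1982); M. Rychlik, Studia Math. **76**, 69 (1983).
15. Z. Buczolich and G. Keszthelyi, "Isentropes and Lyapunov exponents," arXiv:1804.01837.
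16. V. Baladi and D. Smania, "Alternative proofs of linear response for piecewise expanding unimodal maps," arXiv:0803.3344; "Smooth deformations of piecewise expanding unimodal maps," arXiv:0710.1845.
17. C. Grotta-Ragazzo and D. Smania, "Birkhoff sums as distributions II," arXiv:2104.04820.
18. G. Keller, Dyn. Syst. **27**, 11 (2012).
19. L. Le Cam, *Asymptotic Methods in Statistical Decision Theory* (Springer, 1986); A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998), Chaps. 6–9.
20. M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).
21. M. Misiurewicz and E. Visinescu, Ann. Inst. H. Poincaré Probab. Statist. **27**, 125 (1991).
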